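\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Mc}{\mathcal{M}_{crit}}
\newcommand{\D}{\mathcal{D}_{asy}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bze}{\boldsymbol{\zeta}}
\newcommand{\bt}{{\boldsymbol{\theta}}}
\newcommand{\ot}{{\overline{\boldsymbol{\theta}}}}
\newcommand{\bet}{{\boldsymbol{\eta}}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bzero}{\mathbf{0}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

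\title{A short proof of the existence of critical tiltings for size-conditioned multitype Bienaymé-Galton-Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider multitype Bienaymé-Galton-Watson trees conditioned on linear combinations of their numbers of vertices of each type. A theorem of Poudevigne and Thévenin describes the critical exponential tiltings that preserve the conditioned law, and shows that one always exists. We give an elementary proof of the full theorem. The equations that define equivalent tiltings are relaxed into inequalities, and a linear function is minimized under these constraints. The vector of multipliers is a Perron-Frobenius eigenvector, and this gives criticality, equivalence and the prescribed direction at once.
\end{abstract}

\tableofcontents

\section{Introduction}

In a multitype Bienaymé-Galton-Watson (BGW) tree, the vertices carry types in $[K]:=\{1,\ldots,K\}$ and reproduce independently, with a law determined by their type. Large conditioned BGW trees are best understood when the offspring distribution is critical. For $K=1$, they converge locally to Kesten's tree \cite{Kes86,AD14} and, if the variance is finite, to the Brownian tree after rescaling \cite{Ald93}. For $K\geq 2$, scaling limits were obtained by Miermont \cite{Mie08}, and local limits by Stephenson \cite{Ste18} and by Abraham, Delmas and Guo \cite{ADG18}. See also the recent approach of Bernard and Stephenson \cite{BS26}.

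To treat a noncritical distribution, one looks for an exponential tilting that makes it critical without changing the conditioned tree. Janson \cite{Jan12} gives a full account of the case $K=1$. Pénisson \cite{Pen16} treats multitype trees in which the number of vertices of every type is prescribed. Thévenin \cite{The23} allows linear conditionings, under a growth assumption on the generating functions and a positivity assumption on the conditioning.

Poudevigne and Thévenin \cite{PT25} removed these two assumptions, and classified the equivalent critical tiltings by their asymptotic directions. Their proof, the only one we know of, constructs a subcritical and a supercritical tilting, shows that the critical parameters form a manifold, and applies the invariance of domain theorem. It also identifies the asymptotic directions combinatorially, using the cycle lemma and deviation estimates.

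The purpose of this note is to prove their main theorem \cite[Theorem 3.7]{PT25} without any of these steps. Apart from calculus, we use only the Perron-Frobenius theorem and Fritz John's multiplier rule, whose short proof is included.

Several ingredients come from earlier work. The functions $f_X$ below, and the idea of maximizing them on an equivalence class, are due to \cite{PT25}. Lemma \ref{lem:max} is essentially Lemmas 4.3 and 5.9 there, and the uniqueness computation \eqref{eq:unique} is that of Lemmas 5.1 and 5.3 there; we prove both again. Replacing a positive system of equations by inequalities, in logarithmic variables, is the device with which Bendkowski, Bodini and Dovgal \cite{BBD} tune Boltzmann samplers, including singular ones. Minimizing a Laplace transform is Cramér's classical way of centering a distribution. Our contribution is to obtain the existence statements from these two devices, in Propositions \ref{prop:nonempty} and \ref{prop:exist}, and to obtain the openness of the asymptotic cone directly.

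\paragraph{Notation}
We write $\Z_+:=\{0,1,\ldots\}$. Vectors are columns, $X\cdot Y$ is the scalar product and $I_K$ is the identity matrix. Inequalities between vectors are coordinatewise; in particular, $X>\bzero$ means that every coordinate of $X$ is positive. We set $e^{\bt}:=(e^{\theta_1},\ldots,e^{\theta_K})$.

\paragraph{Outline of the paper}
Section \ref{sec:trees} introduces the trees and Section \ref{sec:results} states the results. The asymptotic cone is studied in Section \ref{sec:cone}, and the main theorem is proved in Section \ref{sec:proof}. Section \ref{sec:appli} applies it to conditioned trees.

\section{Background on random trees}
\label{sec:trees}

\subsection{Multitype plane trees}

A $K$-type plane tree $T$ is a rooted ordered tree in which every vertex $u$ has a type $\tau(u)\in[K]$. The vector $\bk_u\in\Z_+^K$ counts the children of $u$ of each type. When $T$ is finite, $\bN(T)\in\Z_+^K$ counts its vertices of each type. Every vertex except the root is a child exactly once. Hence, if $T$ is finite and its root has type $i$,
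\begin{equation}
\label{eq:tree}
\sum_{u\in T}\big(\bk_u\cdot\bt-\theta_{\tau(u)}\big)=-\theta_i\qquad\text{for all }\bt\in\R^K.
\end{equation}

\subsection{Multitype BGW trees}

Let $\bze=(\zeta^{(i)})_{i\in[K]}$ be probability measures on the finite words over $[K]$. The BGW tree $\cT^{(i)}$ starts from a root of type $i$, and each vertex of type $j$ independently draws from $\zeta^{(j)}$ the word listing the types of its children. Counting the letters of this word gives a law $\mu^{(j)}$ on $\Z_+^K$, with generating function $\phi^{(j)}$. The family $\bmu=(\mu^{(j)})_{j\in[K]}$ is the \emph{projection} of $\bze$. Its \emph{mean matrix} $M$ has entries $M_{i,j}:=\sum_{\bk}k_j\,\mu^{(i)}(\bk)$, and $\bmu$ is \emph{critical} if $M$ has spectral radius $1$.

Throughout the paper we make the five assumptions of \cite{PT25}.
\begin{itemize}
\item (Entire) Every $\phi^{(i)}$ is entire.
\item (Finite) Every $\cT^{(i)}$ is finite with positive probability.
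\item (Nondegenerate) There are $i$ and $\bk$ with $\mu^{(i)}(\bk)>0$ and $\|\bk\|_1\geq2$.
\item (Nonlocalized) For every $Y\in\R^K\setminus\{\bzero\}$, there is $i$ such that $Y\cdot\bk$ is not almost surely constant under $\mu^{(i)}$.
\item (Irreducible) For all $i,j$, there is $p\geq1$ with $(M^p)_{i,j}>0$.
\end{itemize}

We use the Perron-Frobenius theorem in the following form \cite[Chapter 1]{Sen81}. \emph{An irreducible nonnegative matrix has, up to a positive factor, exactly one nonzero nonnegative left eigenvector. This eigenvector has positive coordinates, and its eigenvalue is the spectral radius.}

\section{Statement of the results}
\label{sec:results}

Fix $\ell\geq1$ and a nonzero real $\ell\times K$ matrix $\Gamma$. In \cite{PT25} its entries are integers, but we will not need this.

\subsection{Exponential tiltings and the function $\chi$}

\begin{Definition}[Tiltings and asymptotic directions]
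For $\bt\in\R^K$, the tilting $\bmu_\bt$ is given by
\[
\mu^{(i)}_\bt(\bk):=\mu^{(i)}(\bk)\,\frac{e^{\bk\cdot\bt}}{\phi^{(i)}(e^\bt)},
\]
and $M_\bt$ is its mean matrix. We call $\bt$ critical if $\bmu_\bt$ is, and write $\Mc$ for the set of critical parameters. The asymptotic direction of $\bt\in\Mc$ is the vector $X_\bt>\bzero$ such that $X_\bt^\intercal M_\bt=X_\bt^\intercal$ and $\|X_\bt\|_1=1$.
\end{Definition}

Tilting preserves supports. Thus $\bmu_\bt$ is irreducible and nonlocalized, and $X_\bt$ is well defined.

\begin{Definition}[$\Gamma$-equivalence]
Define $\chi:\R^K\to\R^K$ and, for $X\in\R^K$, $f_X:\R^K\to\R$ by
\[
\chi_i(\bt):=\log\phi^{(i)}(e^\bt)-\theta_i,\qquad f_X(\bt):=-X\cdot\chi(\bt).
\]
We write $\bt\sim_\Gamma\bt'$ when $\chi(\bt)-\chi(\bt')\in(\ker\Gamma)^\perp$.
\end{Definition}

Since $\bmu$ is entire, $\chi$ is smooth. Differentiating under the sum shows that its Jacobian matrix at $\bt$ is $M_\bt-I_K$, and that the Hessian of $\chi_i$ at $\bt$ is the covariance matrix of $\mu^{(i)}_\bt$.

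\subsection{Main results}

\begin{Definition}[Asymptotic cones]
For $\ot\in\R^K$, set
\[
\D:=\{\lambda X_\bt \mid \lambda>0,\ \bt\in\Mc\},\qquad
\D^{\Gamma,\ot}:=\{\lambda\Gamma X_\bt \mid \lambda>0,\ \bt\in\Mc,\ \bt\sim_\Gamma\ot\}.
\]
\end{Definition}

\begin{Theorem}[{\cite[Theorem 3.7]{PT25}}]
\label{thm:main}
Let $\bmu$ be entire, finite, nondegenerate, nonlocalized and irreducible. The cone $\D$ is nonempty, open and convex. Moreover, for each $\ot\in\R^K$, one of the following holds.
\begin{itemize}
\item[(i)] $\D^{\Gamma,\ot}=\{\bzero\}$. Then $\ot$ is critical, $\Gamma X_\ot=\bzero$, and no other parameter is $\Gamma$-equivalent to $\ot$.
\item[(ii)] $\bzero\notin\D^{\Gamma,\ot}$. Then, for each $X\in\D$ with $\Gamma X\neq\bzero$, exactly one pair $(\bt,\lambda)\in\Mc\times(0,+\infty)$ satisfies $\bt\sim_\Gamma\ot$ and $\Gamma X_\bt=\lambda\Gamma X$. The parameter $\bt$ is the only maximizer of $f_X$ on the equivalence class of $\ot$.
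\end{itemize}
\end{Theorem}

The following consequence is \cite[Corollary 3.8]{PT25}, together with its meaning for trees.

\begin{Corollary}
\label{cor:main}
Under the same assumptions, there is a critical $\bt\sim_\Gamma\bzero$. Consequently, there is a critical BGW tree with the same law as $\cT^{(i)}$ when both are conditioned to be finite and to satisfy $\Gamma\bN=\bg$, for every $i$ and every $\bg$ for which this event has positive probability.
\end{Corollary}

\emph{Idea of the proof.}
An equivalence class is defined by equations on $\chi$. If one optimizes $f_X$ under these equations, the Lagrange multipliers have no definite sign. At best they show that $1$ is an eigenvalue of $M_\bt$, which is weaker than criticality. We therefore replace the equations by inequalities. The multipliers then form a \emph{nonnegative} left eigenvector of $M_\bt$, so $\bt$ is critical and all the multipliers are positive. Positive multipliers force all the inequalities to be equalities, so $\bt$ belongs to the class after all.

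\section{Properties of the asymptotic cone}
\label{sec:cone}

This section proves the first assertion of Theorem \ref{thm:main}.

\subsection{Critical tiltings as maximizers}

\begin{Lemma}
\label{lem:max}
Let $X\geq\bzero$ be nonzero and let $\bt\in\R^K$. Then $\nabla f_X(\bt)=\bzero$ if and only if $\bt$ is critical and $X=\|X\|_1X_\bt$. In this case $X>\bzero$, the point $\bt$ is the only maximizer of $f_X$ on $\R^K$, and $f_X(\bet)\to-\infty$ as $\|\bet\|_2\to\infty$.
\end{Lemma}

\begin{proof}
The equation $\nabla f_X(\bt)=\bzero$ reads $X^\intercal M_\bt=X^\intercal$. So the equivalence, and the positivity of $X$, follow from the Perron-Frobenius theorem. The Hessian of $-f_X$ at $\bet$ is the quadratic form
\[
Y\longmapsto\sum_{i}X_i\operatorname{Var}_{\mu^{(i)}_\bet}(Y\cdot\bk),
\]
which is positive definite because $X>\bzero$ and $\bmu_\bet$ is nonlocalized. Hence $f_X$ is strictly concave and $\bt$ is its only maximizer. In particular,
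\begin{equation}
\label{eq:gap}
\delta:=f_X(\bt)-\max_{\|\bet-\bt\|_2=1}f_X(\bet)>0.
\end{equation}
By concavity, $f_X(\bet)\leq f_X(\bt)-\delta\|\bet-\bt\|_2$ whenever $\|\bet-\bt\|_2\geq1$.
\end{proof}

Thus a vector $X>\bzero$ belongs to $\D$ exactly when $\nabla f_X$ vanishes somewhere.

\subsection{$\D$ is open and convex}

\begin{Proposition}
\label{prop:convex}
The cone $\D$ is open and convex.
\end{Proposition}

\begin{proof}
If $X,Y\in\D$, then $f_{X+Y}=f_X+f_Y$ tends to $-\infty$ at infinity, so it has a maximizer and $X+Y\in\D$. The cone $\D$ is therefore convex.

Now let $X\in\D$, let $\bt$ be the maximizer of $f_X$, and let $\delta$ be as in \eqref{eq:gap}. For $Y$ close to $X$, we have $Y>\bzero$ and $|f_Y-f_X|<\delta/2$ on the closed unit ball centered at $\bt$. Then $f_Y$ is larger at $\bt$ than anywhere on the boundary of this ball. So it has a local maximum inside the ball, and $Y\in\D$.
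\end{proof}

\subsection{$\D$ is nonempty}

\begin{Proposition}
\label{prop:nonempty}
The function $\Phi:=\sum_i e^{\chi_i}$ has a minimizer $\bt$ on $\R^K$, and $e^{\chi(\bt)}\in\D$.
\end{Proposition}

\begin{proof}
It suffices to show that the closed set $S:=\{\Phi\leq\Phi(\bzero)\}$ is bounded. Indeed, $\Phi$ then has a minimizer $\bt$, and with $X:=e^{\chi(\bt)}$ we get
\[
\bzero=\nabla\Phi(\bt)=\sum_iX_i\nabla\chi_i(\bt)=-\nabla f_X(\bt).
\]

Since $\Phi(\bt)=\sum_{i,\bk}\mu^{(i)}(\bk)\,e^{\bk\cdot\bt-\theta_i}$, for each fixed $i$ and $\bk$ with $\mu^{(i)}(\bk)>0$,
\begin{equation}
\label{eq:bound}
\bk\cdot\bt-\theta_i\ \text{ is bounded above on }S.
\end{equation}
We use \eqref{eq:bound} three times. All bounds are over $\bt\in S$.
\begin{itemize}
\item Since $\bmu$ is finite, for each $i$ there is a finite tree $T$ with $\Prob(\cT^{(i)}=T)>0$. Summing \eqref{eq:bound} over its vertices and using \eqref{eq:tree}, we see that $\theta_i$ is bounded below.
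\item If $M_{i,j}>0$, choose $\bk$ with $\mu^{(i)}(\bk)>0$ and $k_j\geq1$. By the first point $\bk\cdot\bt-\theta_j$ is bounded below, so $\theta_j-\theta_i$ is bounded above. By irreducibility, all the differences $\theta_j-\theta_i$ are bounded.
\item Since $\bmu$ is nondegenerate, we can choose $i$ and $\bk$ in \eqref{eq:bound} with $\|\bk\|_1\geq2$. By the second point, $\bk\cdot\bt-\theta_i$ differs from $(\|\bk\|_1-1)\theta_i$ by a bounded amount. So this coordinate $\theta_i$ is bounded above.
\end{itemize}
One coordinate and all the differences are bounded, so $S$ is bounded.
\end{proof}

\section{Proof of the main result}
\label{sec:proof}

Fix $\ot\in\R^K$ and set $V:=(\ker\Gamma)^\perp$.

\subsection{A relaxed optimization problem}

The key step is the following existence statement, which covers both cases of the theorem.

\begin{Proposition}
\label{prop:exist}
Let $X\in\D$ with $\Gamma X\neq\bzero$. There are a critical $\bt\sim_\Gamma\ot$ and a number $\lambda\geq0$ such that $\Gamma X_\bt=\lambda\Gamma X$.
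\end{Proposition}

We use Fritz John's multiplier rule \cite{John48}, and recall its standard proof.

\begin{Lemma}
\label{lem:john}
Let $g_0,\ldots,g_K$ be differentiable functions on a finite-dimensional Euclidean space, and let $x$ minimize $g_0$ on $\{g_1\leq0,\ldots,g_K\leq0\}$. There are $Z_0,\ldots,Z_K\geq0$, not all zero, such that $\sum_{i=0}^KZ_i\nabla g_i(x)=0$ and $Z_ig_i(x)=0$ for all $i\in[K]$.
\end{Lemma}

\begin{proof}
We may assume $g_0(x)=0$. Let $A:=\{0\leq i\leq K\mid g_i(x)=0\}$, and let $p$ be the point of least norm in the convex hull of $\{\nabla g_i(x)\mid i\in A\}$. Then $p\cdot\nabla g_i(x)\geq\|p\|^2$ for $i\in A$. If $p\neq0$, all of $g_0,\ldots,g_K$ are negative at $x-tp$ for small $t>0$, contradicting minimality. So $p=0$, which is the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exist}]
Consider the problem
\begin{equation}
\label{eq:problem}
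\text{minimize }X\cdot\bv\quad\text{over the pairs }(\bt,\bv)\in\R^K\times V\text{ such that }\chi(\bt)\leq\chi(\ot)+\bv.
\end{equation}
The pair $(\ot,\bzero)$ is feasible, so only the feasible pairs with $X\cdot\bv\leq0$ matter. These form a compact set. Indeed, since $X>\bzero$, they satisfy $f_X(\bt)\geq f_X(\ot)$, so $\bt$ is bounded by Lemma \ref{lem:max}. The constraint then bounds $\bv$ from below, and $X\cdot\bv\leq0$ bounds it from above. Hence \eqref{eq:problem} has a solution $(\bt,\bv)$.

Lemma \ref{lem:john}, applied in $\R^K\times V$, gives $Z_0\geq0$ and $Z=(Z_1,\ldots,Z_K)\geq\bzero$, not both zero, such that:
\begin{itemize}
\item[(a)] $\nabla f_Z(\bt)=\bzero$, from the gradient in $\bt$;
\item[(b)] $Z_0X-Z$ is orthogonal to $V$, that is, $\Gamma Z=Z_0\Gamma X$, from the gradient in $\bv$;
\item[(c)] $\chi_i(\bt)=\chi_i(\ot)+v_i$ for each $i\in[K]$ such that $Z_i>0$.
\end{itemize}
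If $Z$ were zero, (b) and $\Gamma X\neq\bzero$ would give $Z_0=0$ as well. So $Z\neq\bzero$. By (a) and Lemma \ref{lem:max}, $\bt$ is critical and $Z=\|Z\|_1X_\bt>\bzero$. Now (c) gives $\chi(\bt)-\chi(\ot)=\bv\in V$, that is, $\bt\sim_\Gamma\ot$. Finally, (b) gives $\Gamma X_\bt=\lambda\Gamma X$ with $\lambda=Z_0/\|Z\|_1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The assertions on $\D$ are Propositions \ref{prop:convex} and \ref{prop:nonempty}.

Suppose that $\bt\sim_\Gamma\ot$ is critical and that $\Gamma X_\bt=\lambda\Gamma X$ for some $X\in\R^K$ and $\lambda\geq0$. Let $\bet\neq\bt$ be another element of the class of $\ot$. The vector $X_\bt-\lambda X\in\ker\Gamma$ is orthogonal to $\chi(\bet)-\chi(\bt)\in V$. Therefore, by Lemma \ref{lem:max},
\begin{equation}
\label{eq:unique}
\lambda\big(f_X(\bt)-f_X(\bet)\big)=f_{X_\bt}(\bt)-f_{X_\bt}(\bet)>0.
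\end{equation}

Assume first that $\bzero\in\D^{\Gamma,\ot}$. Then some critical $\bt\sim_\Gamma\ot$ has $\Gamma X_\bt=\bzero$. Taking $\lambda=0$ in \eqref{eq:unique} shows that its class has no other element. Hence $\bt=\ot$ and $\D^{\Gamma,\ot}=\{\bzero\}$, and (i) holds.

Assume now that $\bzero\notin\D^{\Gamma,\ot}$, and let $X\in\D$ with $\Gamma X\neq\bzero$. Proposition \ref{prop:exist} provides a pair $(\bt,\lambda)$, and $\lambda>0$ because $\Gamma X_\bt\neq\bzero$. For any such pair, \eqref{eq:unique} shows that $\bt$ is the only maximizer of $f_X$ on the class of $\ot$. This determines $\bt$, and then $\lambda$ since $\Gamma X\neq\bzero$. So (ii) holds.
\end{proof}

\section{Application to size-conditioned trees}
\label{sec:appli}

It remains to deduce the corollary. The change of measure below is that of \cite[Proposition 11]{The23}.

\begin{proof}[Proof of Corollary \ref{cor:main}]
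Since $\D$ is open and nonempty and $\Gamma\neq0$, some $X\in\D$ has $\Gamma X\neq\bzero$. Proposition \ref{prop:exist} with $\ot=\bzero$ gives a critical $\bt\sim_\Gamma\bzero$. As $\chi(\bzero)=\bzero$, we can write $\chi(\bt)=\Gamma^\intercal R$ with $R\in\R^\ell$.

For each $j$, multiply the $\zeta^{(j)}$-probability of every word with letter counts $\bk$ by $e^{\bk\cdot\bt}/\phi^{(j)}(e^\bt)$. The resulting offspring distribution has projection $\bmu_\bt$, so its BGW trees $\cT^{\bt,(i)}$ are critical. For a finite tree $T$ with root of type $i$, \eqref{eq:tree} gives
\[
\Prob\big(\cT^{\bt,(i)}=T\big)
=\Prob\big(\cT^{(i)}=T\big)\prod_{u\in T}e^{\bk_u\cdot\bt-\theta_{\tau(u)}-\chi_{\tau(u)}(\bt)}
=\Prob\big(\cT^{(i)}=T\big)\,e^{-\theta_i-R\cdot\Gamma\bN(T)}.
\]
The last factor is a positive constant on $\{T\mid\Gamma\bN(T)=\bg\}$, so the two conditioned laws agree.
\end{proof}

\begin{Remark}
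The paper \cite{PT25} contains two further theorems that we do not revisit. The first is the combinatorial description of $\D$ (Theorem 6.2 there), which the proof above does not need. The second is a local limit theorem (Theorem 3.11 there), which is derived from Theorem \ref{thm:main} and from \cite{ADG18}.
\end{Remark}

\end{document}
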